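# On Privacy-Preserving Histograms of Unbounded Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Chawla, Dwork, McSherry and Talwar showed that recursive histograms protect data drawn from a $k$-well-rounded region against isolation. Their privacy parameter is $c=4\cdot16^s k^2$ after $s$ levels of recursion, and they asked whether the decay with $s$ can be stopped. We show that it can. First, we give a polynomial-time histogram of unbounded depth with $c=O(k)$, which is optimal. The result extends to mixtures of round regions, spheres and Gaussians, and, with a different parameter, to every boundedly supported distribution that can be suitably subdivided at each scale separately. Second, our histograms locate every point to within its $t$-radius, with no randomization and no loss depending on the dimension. In particular, they determine the cost of the minimum spanning tree to within any prescribed relative error.

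## 1 Introduction

A census bureau would like to describe a population in detail without drawing attention to any of its members. Chawla, Dwork, McSherry, Smith and Wee [3] modeled this by treating respondents as points in a high-dimensional space. An adversary *isolates* a respondent by naming a point that is much closer to that respondent than to all but a few others. They proved that a recursive histogram with exact counts prevents isolation when the data are uniform on a hypercube.

Chawla, Dwork, McSherry and Talwar [4] extended this to round distributions by means of recursive Voronoi partitions. Their cells become less round at each level, so the recursion has to stop after a constant number of levels. A crowded region then stays unresolved, however many points it contains. The principal open question of [4] is whether this loss can be avoided.

We answer the question affirmatively. Our cells are not convex, and we prove that convex cells cannot stay round at all depths with a constant independent of the dimension. We also change the rule for splitting a cell, so that it takes the neighboring cells into account. This makes the randomized constructions of [4] unnecessary, and it replaces their bounds in expectation with stronger bounds that always hold.

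### 1.1 Summary of Results

**Review of Isolation.** The real database RDB consists of $n$ independent samples, called *records*, from an atomless distribution $\mu$ on $\mathbb R^d$. Both the sanitizer and the adversary know $\mu$. The adversary, or *isolator*, sees the sanitized database SDB and outputs a point $q$. It may be randomized and is computationally unbounded. Throughout, $n\ge t\ge2$.

**Notation.** Distances are Euclidean, and $B(x,r)$ is a closed ball. The *$t$-radius* of a point $q$ is
$$r_q^t=\min\{r:|B(q,r)\cap \mathrm{RDB}|\ge t\}.$$
It is a 1-Lipschitz function of $q$. For a record $x$, we write $\Delta_x$ for the diameter of the smallest histogram cell containing $x$. A closed convex region is *$k$-well-rounded* if it contains $B(p,R/k)$ and is contained in $B(p,R)$, for some $p$ and $R$.

**Definition 1.1.** [3] *A point $q$ $(c,t)$-isolates a record $y$ if $B(q,c\|q-y\|)$ contains fewer than $t$ records, that is, if $c\|q-y\|<r_q^t$.*

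For the uniform distribution on a $k$-well-rounded region, [4] obtains isolation probability $2^{-\Theta(d)}$ with $c=4k_s^2$, where $s$ is the depth. Its deterministic construction has $k_s=4^sk$. Its randomized construction has $k_s$ doubly exponential in $s$, and satisfies $E[\Delta_x]=O(s\,d\,r_x^t+2^{-s})$. Both use exponentially many Voronoi centers in each cell.

**Histograms for Round Distributions.** Our main result is the following.

**Theorem 1.1.** *Let $\mu$ be uniform on a $k$-well-rounded region, and let $0<\eta\le1$. There is a deterministic recursive histogram, with exact counts and no limit on its depth, that has the following properties.*

1. *For every $c$, every $n\ge t$ and every isolator, and conditionally on any output, the probability that some record is $(c,t)$-isolated is at most*
$$(t-1)\left(\frac{182\,k}{\eta c}\right)^d .$$
2. *Every record $x$ has $\Delta_x\le\eta\,r_x^t$.*
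3. *Given $p$, $R$, $k$ and a membership oracle for the region, the expected running time is polynomial in $n$, $d$ and $\log(k/\eta)$.*

Thus $c=364k$ gives probability at most $(t-1)2^{-d}$ at every depth. The factors $t-1$, $k$ and $1/\eta$ are each unavoidable for any sanitization with these properties (Section 2.5). We have not optimized the numerical constants.

**Theorem 1.2.** *Let $d\ge2$ and $\mu=\sum_{i=1}^Mw_i\mu_i$. Suppose each $\mu_i$ is uniform on a $k$-well-rounded region, uniform on a sphere, or Gaussian with a covariance matrix of condition number at most $k^2$. Suppose also that $nw_i\ge\max\{2t,8d\}$ for all $i$. For $0<\eta\le 1$ there is a recursive histogram of unbounded depth with $\Delta_x\le\eta r_x^t$ for all records, against which every isolator succeeds with probability at most $5Mt\,2^{-d}$, for some $c=O(k/\eta)$.*

Some lower bound on $nw_i$ is needed, because the center of a remote component with fewer than $t$ records isolates them. All our privacy bounds continue to hold for the remaining records when the isolator knows a fixed subset of the records exactly.

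**Histograms for General Distributions.** Roundness is not the real issue. Suppose that at each scale separately, $\mu$ can be cut into pieces none of which is concentrated in a much smaller ball. We show that these unrelated subdivisions can always be combined into one hierarchy of unbounded depth, provided cells may overlap (Theorem 2.7). As an application, for any convex body the parameter $k$ may be replaced by the ratio of the diameter to the volume radius (Corollary 2.8). This gives $c=O(1)$ for all $\ell_p$ balls with $p\ge2$, although for these $k=d^{1/2-1/p}$.

**Preserving Distances.** The bound $\Delta_x\le\eta r_x^t$ holds for all the hierarchies above and for the hypercube. It yields a multiplicative $(1\pm2t\eta)$ approximation to the cost of the minimum spanning tree (Section 3).

### 1.2 Related Work

The closest work is [3, 4]. From it we take the model, and the idea that privacy follows when the mass of a ball inside a cell grows quickly with the radius. We know of no later improvement to the bounds of [4].

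Subsequent research has mostly adopted differential privacy [8], in part because of the impossibility results for arbitrary auxiliary information [9]. Cohen and Nissim [6] study a different notion of singling out, based on predicates. The dependence on depth has also been studied for differentially private trees: see PrivTree [12], the recent analysis of its accuracy by He [10], and the work of Bao, Cormode, Xiao and Yu [1]. Those guarantees are incomparable with ours. They assume no distribution on the data, but they do not release exact counts or locate every record. Our histograms are not differentially private.

Several of our geometric ideas have older sources. Nested partitions into round, non-convex cells are due to David [7] and Christ [5]. The cells of Section 2.2 are a version of the shadows of Whitney cubes used in the study of John domains (see, e.g., [11]), and they generalize the merging of boundary cells in [4, Section 3.1]. Splitting a box because its neighborhood is crowded is familiar from quadtree mesh generation [2]. Section 2.4 uses the standard gluing of couplings.

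## 2 Histogram Sanitizations of Unbounded Depth

Section 2.1 reduces privacy to a property of each cell at its own scale. Sections 2.2–2.4 construct cells with this property, and Section 2.5 gives lower bounds. The bound on $\Delta_x$ is proved in Section 3. For a nonzero finite measure $\nu$, we write $|\nu|$ for its total mass and $\bar\nu=\nu/|\nu|$.

### 2.1 Privacy for spread cells

We describe a cell by the part of $\mu$ that it carries. This lets us treat partitions and overlapping mixture components in the same way.

**Definition 2.1.** *Fix a ratio $\lambda\ge2$ and radii $\rho_j=\rho_0\lambda^{-j}$, $j\in\mathbb Z$. A* hierarchy *for $\mu$ is a countable forest of* cells. *Each cell $C$ has a level $j$, a center $z_C$, and a nonzero measure $\mu_C$ supported in $B(z_C,\rho_j)$. The children of $C$ have level $j+1$, and their measures sum to $\mu_C$. The measures of the roots sum to $\mu$.*

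*For $\kappa\ge1$, the hierarchy is* $(\kappa,\epsilon)$-spread *if $\bar\mu_C(B(q,\rho_j/\kappa))\le\epsilon$ for every level $j$, every cell $C$ of that level, and every $q$.*

Each record $x$ independently follows an infinite *path* of cells. It enters the root $C$ with probability $\frac{d\mu_C}{d\mu}(x)$, and passes from $C$ to the child $C'$ with probability $\frac{d\mu_{C'}}{d\mu_C}(x)$. Thus, given that its path passes through $C$, the record has law $\bar\mu_C$. Almost surely the records are distinct and lie in the supports of the cells on their paths, and we assume this from now on. When the cells are nested partitions, the path is simply the sequence of cells containing $x$.

**The Sanitizer.** Let $a=2+2/\eta$. Each record starts in its root, and is *live* until it is placed in a leaf. The sanitizer runs in stages $j$, in increasing order, beginning at the smallest level of an occupied root.

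At stage $j$, for each level-$j$ cell $C$ holding a live record, count the live records whose current cell has its center in $B(z_C,a\rho_j)$. All counts are taken before any record moves. If the count is at least $t$, then $C$ is *split*, and its records advance one step along their paths. Otherwise $C$ becomes a *leaf*. The output is the list of occupied leaves with their exact populations.

At stage $j$ every live record is in a cell of level at least $j$, and so lies within $\rho_j$ of that cell's center. Hence
$$\text{if a level-}j\text{ cell }C\text{ is split, then } r^t_{z_C}\le(a+1)\rho_j. \tag{1}$$
The records in such a cell have $t$-radius at most $(a+2)\rho_j$, so the procedure terminates.

Call an occupied root $C$ of level $j$ *lonely* if $r^t_{z_C}>2\rho_j$. If the hierarchy has only one root, that root is never lonely.

**Theorem 2.1.** *Suppose the hierarchy is $(\kappa,\epsilon)$-spread and $c\ge(a+3)\lambda\kappa$. Suppose the isolator is given the leaf of every record, and the exact positions of the records in a fixed index set $Z$. Conditionally on this information, the probability that no root is lonely and some record outside $Z$ is $(c,t)$-isolated is at most $(t-1)\epsilon$.*

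*Proof.* Let $L_i$ be the leaf of the record $x_i$, and let $\ell_i$ be its level. The sanitizer reads each path only as far as the leaf. So for any possible outcome $(L_1,\dots,L_n)$, the event that this outcome occurs is exactly the event that, for each $i$, the path of $x_i$ passes through $L_i$. This is a product event, and conditionally on it the records and their paths remain independent.

Condition on the leaves, on the records in $Z$ and their paths, and on the isolator's coins. The point $q$ is now fixed.

We expose the paths further, one level at a time. For $j\in\mathbb Z$, let $C_i(j)$ be the cell of level $\max\{j,\ell_i\}$ on the path of $x_i$, and let $\mathbf C(j)=(C_i(j))_{i\le n}$. Then $\mathbf C(j)$ determines $\mathbf C(j')$ for all $j'<j$. Given $\mathbf C(j)$, a record $x_i$ with $i\notin Z$ has law $\bar\mu_{C_i(j)}$.

Say that $x_i$ is *near* at level $j$ if the support of $\mu_{C_i(j)}$ meets $B(q,\rho_j/\kappa)$. Say that level $j$ is *crowded* if at least $t$ records are near, or if some near record has $\ell_i>j$. We claim that, when no root is lonely,
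$$\text{if level }j\text{ is crowded, then } r_q^t\le(a+3)\rho_j. \tag{2}$$

Every near record is within $\rho_j/\kappa+2\rho_j\le3\rho_j$ of $q$, which settles the first case. In the second case, let $x_i$ be near with $\ell_i>j$, so that $C_i(j)=L_i$.

- If $L_i$ has a parent $C$, then $C$ has level at least $j$ and was split. By (1), $r^t_{z_C}\le(a+1)\rho_j$.
- If $L_i$ is a root, put $C=L_i$. It is not lonely, so $r^t_{z_C}\le2\rho_{\ell_i}\le\rho_j$.

Either way, the support of $\mu_C$ meets $B(q,\rho_j/\kappa)$, so $\|q-z_C\|\le2\rho_j$. This proves (2).

All sufficiently negative levels are crowded. If every level is crowded and no root is lonely, then (2) gives $r_q^t=0$, and nothing is isolated. So let $J$ be the first level that is not crowded. Suppose that no root is lonely and that $q$ isolates $x_i$. Applying (2) at level $J-1$,
$$\|q-x_i\|<\frac{r_q^t}{c}\le\frac{(a+3)\lambda\rho_J}{c}\le\frac{\rho_J}{\kappa}.$$
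In particular, $x_i$ is near at level $J$.

The event $J=j$ is determined by $\mathbf C(j)$. On this event at most $t-1$ records are near at level $j$, and the cell $C_i(j)$ of each of them has level exactly $j$. Given $\mathbf C(j)$, each near record outside $Z$ therefore lies in $B(q,\rho_j/\kappa)$ with probability at most $\epsilon$. Take a union bound over these records, and then sum over the disjoint events $J=j$. □

The proof uses only (1) and the fact that paths are read no further than the leaves. It therefore also applies, with $a=0$, to the rules of [3, 4], which split a cell according to its own population. It also allows the recursion to be cut off at any fixed depth.

Say that a hierarchy has *growth $(A,m)$*, where $A\ge1$, if $\lambda=2$ and
$$\bar\mu_C(B(q,r))\le(Ar/\rho_j)^m$$
for all $q$, all $r$, and every cell $C$ of every level $j$.

**Corollary 2.2.** *If the hierarchy has growth $(A,m)$, then for every $c$ the probability in Theorem 2.1 is at most $(t-1)\big(14A/(\eta c)\big)^m$.*

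*Proof.* We have $a+3\le7/\eta$. Apply Theorem 2.1 with $\kappa=\eta c/14$. If $\kappa<1$, the bound is trivial. □

### 2.2 Cube-based histograms for well-rounded regions

The unit ball of $\mathbb R^d$ has volume at most $(2\pi e/d)^{d/2}$. So for a cube $Q$ of circumradius $h$, whose side is $2h/\sqrt d$,
$$\frac{\mathrm{Vol}(B(q,r))}{\mathrm{Vol}(Q)}\le\left(\sqrt{\frac{\pi e}{2}}\cdot\frac rh\right)^d\le\left(\frac{2.07\,r}{h}\right)^d. \tag{3}$$
In particular, the usual subdivision of a hypercube has growth $(3,d)$. For a general region, we make sure that every cell contains a whole cube of comparable diameter.

**Lemma 2.3.** *Let $K$ be a closed convex set with $B(0,1)\subseteq K\subseteq B(0,k)$. The uniform distribution on $K$ has a hierarchy of nested partitions with one root, of level $0$, and with $\rho_j=6k\,2^{-j}$. Each level-$j$ cell has its center in $K$ and contains, up to a null set, a cube of circumradius $2^{-j}$. The hierarchy has growth $(13k,d)$.*

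*Proof.* Let $g(x)=\inf\{s>0:x\in sK\}$. This function is positively homogeneous and subadditive, and $g(x)\le\|x\|$. Hence it is 1-Lipschitz.

Let $h_j=2^{-j}$. Take a grid of half-open cubes of circumradius $1$, one of which, $Q_0$, is centered at the origin. Bisecting all sides $j$ times gives the level-$j$ grid, whose cubes have circumradius $h_j$. Call a level-$j$ cube with center $z$ *inner* if $g(z)\le1-h_j$. We note three facts.

- Inner cubes lie in $K$, and $Q_0$ is the only inner cube of level $0$.
- The $2^d$ subcubes of an inner cube are inner, because their centers are at distance $h_{j+1}=h_j/2$ from its center.
- If $g(x)<1$, then the level-$i$ cube containing $x$ is inner as soon as $2h_i\le1-g(x)$.

We give each inner cube $Q$ of level $j+1$, with center $z$, an inner parent $\pi(Q)$ of level $j$. If the level-$j$ cube containing $Q$ is inner, let it be $\pi(Q)$. Otherwise, if $j=0$, let $\pi(Q)=Q_0$. In the remaining case, let $\pi(Q)$ be the level-$j$ cube containing $(1-2h_j)z$. Its center $w$ satisfies
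$$g(w)\le(1-2h_j)g(z)+h_j\le1-h_j,$$
so it is inner. In all three cases, the centers of $Q$ and $\pi(Q)$ are within $(2k+1)h_j$ of each other.

Let $x$ be an interior point of $K$. From some level on, the cubes containing $x$ are inner, and each is the $\pi$-parent of the next. They therefore have a common $\pi$-ancestor at each earlier level, and so define one inner cube $Q_j(x)$ for every $j\ge0$. For an inner cube $Q$ of level $j$, let its cell be
$$C(Q)=\{x\in\operatorname{int}K:Q_j(x)=Q\},$$
with the same center as $Q$. These cells form nested partitions of the interior of $K$, and $C(Q)\supseteq Q\cap\operatorname{int}K$.

The centers of the cubes $Q_i(x)$ converge to $x$. So each $x\in C(Q)$ is within
$$\sum_{i\ge j}(2k+1)h_i=(4k+2)h_j\le\rho_j$$
of the center of $Q$. Finally, by (3), $\bar\mu_{C(Q)}(B(q,r))\le(2.07r/h_j)^d\le(13kr/\rho_j)^d$. □

*Proof of Theorem 1.1.* Translate and rescale so that Lemma 2.3 applies. Part 1 is Corollary 2.2, since there is only one root. Part 2 is Theorem 3.1 below.

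For part 3, we name each cell by its cube and count arithmetic operations on reals. Testing whether a cube is inner takes one membership query. To find the path of $x$, descend to the first inner cube containing $x$, and then apply $\pi$ repeatedly. Deeper cells on the path come directly from the grid.

For independent uniform $x,y\in K$ and $\delta\le1$, we have $\Pr[g(x)>1-\delta]\le d\delta$ and $\Pr[\|x-y\|\le\delta]\le\delta$. The first bound controls the depth of the descents. The second controls the number of stages, because a record advances at stage $j$ only if another record is within $(a+2)\rho_j$ of it. By a union bound, the largest level used has expectation $O(\log(ndk/\eta))$. Each level costs $O(n^2d)$ operations. □

### 2.3 Spheres, Gaussians and mixtures

We next transfer these cells to the sphere. This handles every spherically symmetric distribution, whatever its radial profile.

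**Lemma 2.4.** *Let $d\ge2$, and let $\mu$ be spherically symmetric about the origin. Then $\mu$ has a hierarchy of nested partitions with growth $(234,d-1)$, in which a root can be lonely only if the origin $(25,t)$-isolates a record.*

*Proof.* Put $m=d-1$. The maps
$$\phi_\pm(u)=\frac{\big(2u,\ \pm(1-\|u\|^2)\big)}{1+\|u\|^2}$$
send the unit ball of $\mathbb R^m$ onto the two hemispheres. They satisfy
$$\|\phi_\pm(u)-\phi_\pm(v)\|=\frac{2\|u-v\|}{\sqrt{(1+\|u\|^2)(1+\|v\|^2)}}.$$
So they multiply distances by a factor in $[1,2]$, and $m$-dimensional volumes by a factor in $[1,2^m]$.

Let $C$ be a level-$j$ cell of the unit ball of $\mathbb R^m$, from Lemma 2.3 with $k=1$. Then $\phi_\pm(C)$ lies within $12\cdot2^{-j}$ of $\phi_\pm(z_C)$. The preimage of any $B(q,r)$ lies in a ball of radius $2r$. By (3), the fraction of the area of $\phi_\pm(C)$ that lies in $B(q,r)$ is at most
$$2^m(2.07\cdot2r\,2^j)^m\le(9r\,2^j)^m. \tag{4}$$

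Write a sample from $\mu$ as $su$, where the radius $s>0$ and the uniform unit vector $u$ are independent. For $i\in\mathbb Z$ and $j\ge0$, divide $(2^{-i-1},2^{-i}]$ into $2^j$ equal intervals $I$. Take as cells of level $i+j$ the sets
$$\{su:s\in I,\ u\in\phi_\pm(C)\},\qquad C\text{ of level }j,$$
discarding those of measure zero. The roots are the cells with $j=0$. As the center take $s_0\phi_\pm(z_C)$, for any $s_0\in I$.

The cell lies within $(\tfrac12+12)2^{-i-j}$ of its center, so we may set $\rho_{i+j}=13\cdot2^{-i-j}$. Condition on $s$, and apply (4) with radius $r/s\le2^{i+1}r$. This shows that $B(q,r)$ has conditional probability at most $(18r\,2^{i+j})^m=(234r/\rho_{i+j})^m$ in the cell.

Finally, suppose a root of level $i$, with center $z$, is lonely and contains the record $x$. Then $\|x\|,\|z\|\le2^{-i}$ and $r_z^t>26\cdot2^{-i}$. Hence $r_0^t>25\cdot2^{-i}\ge25\|x\|$. □

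For the uniform distribution on a sphere, the origin never $(25,t)$-isolates a record. For a Gaussian it rarely does.

**Lemma 2.5.** *For $n\ge t$ standard Gaussian records, the origin $(25,t)$-isolates some record with probability at most $2t\,2^{-d}$.*

*Proof.* Let $F(r)=\mu(B(0,r))$. If $r_0^t>2\sqrt d$, then one of the first $t$ records has norm greater than $2\sqrt d$. By the Chernoff bound for $\chi^2_d$, this has probability at most $t(4e^{-3})^{d/2}\le t2^{-d}$.

Given $r_0^t=r\le2\sqrt d$, the $t-1$ closer records are independent Gaussians conditioned to lie in $B(0,r)$. The Gaussian density varies by a factor of at most $e^{r^2/2}$ on this ball. So each of them lies in $B(0,r/25)$ with probability
$$F(r/25)/F(r)\le25^{-d}e^{2d}\le2^{-d}.$$
A union bound completes the proof. □

*Proof of Theorem 1.2.* Apply a linear map with singular values in $[\tau,k\tau]$ to a hierarchy with growth $(A,m)$, and multiply its radii by $k\tau$. The result has growth $(kA,m)$, and no root becomes lonely. Together with Lemmas 2.3–2.5, this gives each $\mu_i$ a hierarchy with growth $(234k,d-1)$. Given at least $t$ samples from $\mu_i$, this hierarchy has a lonely root with probability at most $2t2^{-d}$.

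Round the radii up to powers of two, and relabel the levels so that $\rho_j=2^{-j}$ for all components. This at most doubles $A$ and makes no root lonely. Multiply the measures in the $i$th hierarchy by $w_i$. The union of these forests is a hierarchy for $\mu$ with growth $(468k,d-1)$.

By the Chernoff bound, a given component receives fewer than $t$ records with probability at most $e^{-nw_i/8}\le e^{-d}$. Records from other components can only decrease $t$-radii. So some root is lonely with probability at most $M(e^{-d}+2t2^{-d})$. For $c=28\cdot468k/\eta$, Corollary 2.2 adds at most $(t-1)2^{1-d}$, and the total is at most $5Mt2^{-d}$. The bound on $\Delta_x$ is Theorem 3.1. □

### 2.4 From single levels to hierarchies

We now show that the passage from single levels to unbounded depth is always possible. In this section $\mu$ has bounded support, of diameter $D$. The cells may overlap, and we make no claim about running time.

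**Definition 2.2.** *For $\kappa\ge1$, the distribution $\mu$ is* $(\kappa,\epsilon)$-divisible *if, for each $\delta\in(0,D]$, it is a countable sum of nonzero measures $\nu$, each with support of diameter at most $\delta$ and with $\bar\nu(B(q,\delta/\kappa))\le\epsilon$ for all $q$.*

No relation is assumed between the decompositions for different values of $\delta$.

**Lemma 2.6.** *Let $\lambda\ge2$ and $\delta_j=D\lambda^{-j}$. For each $j\ge0$, let $\mu=\sum_{\nu\in\mathcal N_j}\nu$ be a countable decomposition into nonzero measures whose supports have diameter at most $\delta_j$, with $\mathcal N_0=\{\mu\}$. Then $\mu$ has a hierarchy with one root and with $\rho_j=2\delta_j$, in which each level-$j$ cell $C$ has a piece $\nu\in\mathcal N_j$ such that*

*(a) $\bar\mu_C(B(q,r))\le\bar\nu(B(q,r+2\delta_j/\lambda))$ for all $q$ and $r$, and*

*(b) $\bar\mu_C\le\mu/|\nu|$.*

*Proof.* Define a Markov chain $\nu_0,Y_0,\nu_1,Y_1,\dots$ as follows. Start with $\nu_0=\mu$. Draw $Y_j$ from $\bar\nu_j$, and then let $\nu_{j+1}$ equal $\nu\in\mathcal N_{j+1}$ with probability $\frac{d\nu}{d\mu}(Y_j)$. By induction, $\Pr[\nu_j=\nu]=|\nu|$ and $Y_j$ has law $\mu$.

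Almost surely, both $Y_j$ and $Y_{j+1}$ lie in the support of $\nu_{j+1}$. So $Y_j$ converges to a limit $X$, which has law $\mu$, and
$$\|X-Y_j\|\le\sum_{i>j}\delta_i\le2\delta_j/\lambda. \tag{5}$$

The level-$j$ cells are the sequences $C=(\nu_0,\dots,\nu_j)$ of positive probability, and their children are their one-step extensions. Let $\mu_C(E)$ be the probability that this sequence occurs and $X\in E$. Let $z_C$ be any point in the support of $\nu_j$. By (5), $\mu_C$ is supported in $B(z_C,2\delta_j)$, so this is a hierarchy.

Given $C$, with last piece $\nu$, the point $Y_j$ has law $\bar\nu$. So (5) gives (a). By the Markov property, $\bar\mu_C$ is the law of $X$ conditioned only on the event $\nu_j=\nu$. This event has probability $|\nu|$, which gives (b). □

**Theorem 2.7.** *If $\mu$ is $(\kappa,\epsilon)$-divisible, then it has a $(4\kappa,\epsilon)$-spread hierarchy with one root and ratio $\lambda=4\kappa$. For $c=112\kappa^2/\eta$, the resulting histogram has isolation probability at most $(t-1)\epsilon$, conditionally on any output.*

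*Conversely, if $\mu$ has a $(\kappa,\epsilon)$-spread hierarchy with one root and ratio $\lambda$, then $\mu$ is $(2\lambda\kappa,\epsilon)$-divisible.*

*Proof.* For $j\ge1$, let $\mathcal N_j$ be the decomposition given by divisibility at $\delta_j$. Summing over the decomposition at $\delta=D$ shows that $\mu(B(q,D/\kappa))\le\epsilon$. So the required inequality also holds for $\mathcal N_0=\{\mu\}$.

Apply Lemma 2.6(a) with $\lambda=4\kappa$ and $r=\rho_j/(4\kappa)=\delta_j/(2\kappa)$. Then $r+2\delta_j/\lambda=\delta_j/\kappa$, so the hierarchy is $(4\kappa,\epsilon)$-spread. The privacy bound follows from Theorem 2.1, since $a+3\le7/\eta$.

For the converse, let the root have level $0$, so that $D\le2\rho_0$. Given $\delta\le D$, use the cells of the first level $j\ge0$ with $2\rho_j\le\delta$. This level satisfies $\delta\le2\lambda\rho_j$, and hence $\delta/(2\lambda\kappa)\le\rho_j/\kappa$. □

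For uniform distributions, part (b) of the lemma avoids the squaring of $\kappa$.

**Corollary 2.8.** *Let $\mu$ be uniform on a convex body $K$ that has diameter $D$ and the same volume as a ball of radius $v$. There is a histogram of unbounded depth whose isolation probability is at most $(t-1)\big(112D/(v\eta c)\big)^d$ for every $c$.*

*Proof.* Take $\lambda=2$. For $j\ge1$, let $\mathcal N_j$ be the restrictions of $\mu$ to the Voronoi cells of a maximal $(\delta_j/2)$-separated subset of $K$. These cells have diameter at most $\delta_j$. The cell of the point $p$ contains $p+\frac{\delta_j}{4D}(K-p)$, up to a null set. So $|\nu|\ge(\delta_j/4D)^d$ for all $\nu\in\mathcal N_j$, and this also holds for $j=0$.

Since $\mu(B(q,r))\le(r/v)^d$, Lemma 2.6(b) gives growth $(8D/v,d)$. Now apply Corollary 2.2. □

For $p\ge2$, the unit $\ell_p$ ball has diameter $2d^{1/2-1/p}$ and contains a cube of side $2d^{-1/p}$. By (3), it has $D/v=O(1)$.

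### 2.5 Lower bounds

We first consider the parameters in Theorem 1.1. In the first two examples the isolator ignores the sanitized database, so they apply to every sanitization.

**The Factor $t-1$.** Let $\mu$ be uniform on the unit ball, and let $c\ge1$. Given $r_0^t=r$, the $t-1$ closer records are independent and uniform in $B(0,r)$. So $q=0$ isolates a record with probability exactly $1-(1-c^{-d})^{t-1}$. This is of order $\min\{1,(t-1)c^{-d}\}$.

**The Factor $k$.** Let $\mu$ be uniform on the product of $[-L,L]$ with the unit ball of $\mathbb R^{d-1}$, where $L=k-1>4c$. This region is $k$-well-rounded. Take $n=t$. With probability $1/(8c)$, the first coordinate of $x_1$ is at most $L/(4c)$ in absolute value, and that of $x_2$ is at least $L/2$ in absolute value. Then $c\|x_1\|<L/2\le r_0^t$, so the origin isolates $x_1$. For $k=2^{o(d)}$, isolation probability $2^{-\Omega(d)}$ therefore requires $c=\Omega(k)$.

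**The Factor $1/\eta$.** If $q$ is any point in the cell of a record $x$ with $\Delta_x\le\eta r_x^t$, then $r_q^t\ge(1-\eta)r_x^t$. So $q$ isolates $x$ whenever $c<1/\eta-1$.

**Convex Cells.** The analysis of [4] gives $c=4k^2$ for convex $k$-well-rounded cells. The next theorem shows that, at unbounded depth, no choice of convex cells brings this below $4d$. A *tiling* of a convex body is a finite cover of it by convex bodies contained in it, with disjoint interiors.

**Theorem 2.9.** *Consider a sequence of tilings of a convex body in $\mathbb R^d$, each refining the one before, whose largest diameters tend to zero. If every tile is $k$-well-rounded, then $k\ge\sqrt d$.*

The subdivision of a cube into subcubes shows that this is tight.

*Proof.* For $m=0,1,\dots,d$ we construct a tile $C$, a relatively open $(d-m)$-dimensional ball $U\subseteq C$, and unit vectors $u_1,\dots,u_m$. When $m=d$, the ball $U$ is a point. We maintain the condition
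$$\langle y-x,u_i\rangle\ge0\qquad\text{for all }y\in C,\ x\in U,\ i\le m. \tag{6}$$
Let $P_m=\{p:\langle p,u_i\rangle\ge1\text{ for all }i\le m\}$. This set is nonempty, by (6), because $C$ has an interior point. Let $p_m$ be its point of least norm. We also maintain $\|p_m\|^2\ge m$. For $m=0$, take any tile and any open ball inside it.

Suppose $e=d-m\ge1$. Choose a later tiling whose tiles are all too small to contain $U$, and consider its tiles inside $C$. We claim that two of them, $C'$ and $C''$, satisfy $\dim(C'\cap C''\cap U)\ge e-1$.

If not, delete from $U$ the affine hulls of all these pairwise intersections. They are finitely many flats of dimension at most $e-2$, so the remainder is connected and dense in $U$. The tiles partition the remainder into finitely many relatively closed sets. Hence one tile contains the remainder, and, being closed, contains $U$. This is a contradiction.

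Let $U'$ be a relatively open $(e-1)$-dimensional ball in the convex set $C'\cap C''\cap U$. A hyperplane separating $C'$ from $C''$ contains $U'$. Choose its unit normal $u_{m+1}$ so that $\langle p_m,u_{m+1}\rangle\le0$. Replace $C$ by whichever of the two tiles lies on the side to which $u_{m+1}$ points, and replace $U$ by $U'$. Then (6) holds for $m+1$.

Since $p_{m+1}\in P_m$, the minimality of $p_m$ gives $\langle p_{m+1}-p_m,p_m\rangle\ge0$. Also $\|p_{m+1}-p_m\|\ge\langle p_{m+1}-p_m,u_{m+1}\rangle\ge1$. Therefore $\|p_{m+1}\|^2\ge\|p_m\|^2+1$, which completes the induction.

At the end, let $U=\{x\}$, and suppose $B(y,R/k)\subseteq C\subseteq B(y,R)$. By (6), the vector $k(y-x)/R$ lies in $P_d$. Its norm is at most $k$, so $k\ge\|p_d\|\ge\sqrt d$. □

## 3 Histograms that Preserve Distances

If a cell is split only when it is itself crowded, a tight cluster lying across cell boundaries may never be resolved. In [4], random boundaries make this unlikely. The resulting bounds are $E[\Delta_x]\le2\min\{d^{3/2},td\}\,r_x^t\log(1/r_x^t)$ for the hypercube, and $E[\Delta_x]=O(s\,d\,r_x^t+2^{-s})$ for round regions. Our splitting rule counts records on both sides of a boundary, so the problem does not arise.

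### 3.1 Cell diameters

The following bound holds for every hierarchy. It does not use the distribution of the records.

**Theorem 3.1.** *If the leaf of a record $x$ has level $\ell$, then $\Delta_x\le2\rho_\ell<\eta\,r_x^t$.*

*Proof.* Let $b=2/\eta$, so that $a=b+2$. We show by induction on $j$ that every record $x$ with $r_x^t\le b\rho_j$ is still live after stage $j$. This is trivial before the first stage.

Suppose $r_x^t\le b\rho_j$. Every record $y\in B(x,r_x^t)$ satisfies
$$r_y^t\le2r_x^t\le b\rho_{j-1}.$$
By induction, all these records are live when stage $j$ begins. There are at least $t$ of them, and they include $x$.

If the current cell $C$ of $x$ has level greater than $j$, then $x$ stays live. Otherwise $C$ has level $j$. The current cell of each such $y$ has its center within $\rho_j+b\rho_j+\rho_j=a\rho_j$ of $z_C$. So $C$ is split, and again $x$ stays live.

A record whose leaf has level $\ell$ is not live after stage $\ell$. Hence $r_x^t>b\rho_\ell$. □

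As in [4], let $d_H(x,y)$ be the largest distance between a point in the leaf of $x$ and a point in the leaf of $y$. Then, for all pairs of records simultaneously,
$$\|x-y\|\le d_H(x,y)\le\|x-y\|+\eta\,(r_x^t+r_y^t).$$

### 3.2 Minimum spanning trees

For spanning trees this additive error becomes a relative one. Replace each record $x$ by the center $\hat x$ of its leaf. The resulting multiset can be read off from the histogram.

**Corollary 3.2.** *Let $W$ and $\hat W$ be the costs of minimum spanning trees on the records and on the points $\hat x$, respectively. If $2t\eta<1$, then*
$$(1-2t\eta)W\le\hat W\le(1+2t\eta)W.$$

*Proof.* There is a closed tour of the records of length at most $2W$. The $t$-radius of a record is at most the total length of the next $t-1$ edges of this tour. Hence $\sum_yr_y^t\le2(t-1)W$.

Let $T$ be any spanning tree of the records, of cost $w(T)\ge W$, and root it arbitrarily. By Theorem 3.1, $\|x-\hat x\|\le\eta r_x^t/2$ for every record. So the length of the edge from a record $y$ to its parent $x$ changes by at most
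$$\frac\eta2\,(r_x^t+r_y^t)\le\eta\,r_y^t+\frac\eta2\,\|x-y\|.$$
Each record occurs at most once as a child. The cost of $T$ therefore changes by at most
$$2(t-1)\eta W+\frac\eta2\,w(T)\le2t\eta\,w(T).$$
Applying this to an optimal tree for each of the two point sets gives the two inequalities. □

For a $k$-well-rounded region and $0<\gamma<1$, take $\eta=\gamma/(2t)$. The histogram of Theorem 1.1 then determines the cost of the minimum spanning tree to within a factor $1\pm\gamma$. Its isolation probability is at most $(t-1)2^{-d}$ for $c=728kt/\gamma$, a value that does not depend on $n$, $d$ or the depth.
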